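\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{asp}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Conditions for Permanence of Polymorphism at Many Loci under Fluctuating Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which alleles survive in an infinite diploid population when a large number $L$ of unlinked loci interact through a fitness function that changes with the season. The seasons may form any stationary ergodic sequence, the loci may differ, and selection on the whole genotype need not be weak. Under reversal of dominance and diminishing returns, each locus has a threshold given by a concave maximization problem. Outside a window that closes as $L\to\infty$, a negative threshold gives exponential loss of an allele and a positive one gives permanent polymorphism. This establishes the ``segregation lift'' mechanism of Wittmann et al.\ for the exact dynamics of the $2^L$ gamete frequencies.

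The main tool is a quasi-linkage equilibrium theorem that is uniform in $L$. If one substitution changes log fitness by at most $K/L$, then every population comes close to linkage equilibrium, whatever the epistasis and the time dependence. This holds for $K$ up to a constant times $\ln L$, and it fails for $K=4\ln L$.
\end{abstract}

\section{Introduction}\label{sec:int}

A locus is polymorphic when more than one of its alleles is present in a population. Selection that changes direction over time is one of the oldest explanations of polymorphism. For a single diploid locus, Haldane and Jayakar \cite{HJ} and Gillespie \cite{Gi} showed that two alleles are both protected when the heterozygote has the largest geometric mean fitness. Whether fluctuating selection can maintain polymorphism at many interacting loci has been debated for a long time. The question gained new weight when Bergland et al.\ \cite{Be} reported hundreds of seasonally oscillating polymorphisms in \emph{Drosophila}.

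The classical model for $L$ unlinked loci with two alleles each is as follows. A gamete is a point of $\Omega=\{0,1\}^L$, and generation $t$ is described by a probability measure $x_t$ on $\Omega$. Gametes unite at random. An individual $(g,h)$ has fitness $w_t(g,h)=w_t(h,g)>0$. It produces a random gamete $g*h$, whose coordinates are taken from $g$ or from $h$ by independent fair coin tosses. Writing $x(f)$ for the integral of $f$, we have
\begin{equation}\label{me}
x_{t+1}(f)=\frac1{W_t}\sum_{g,h}x_t(g)x_t(h)\,w_t(g,h)\,\E f(g*h),
\end{equation}
where $W_t$ is the normalizing constant. The frequency of allele $1$ at locus $l$ is $p_l(t)=x_t\{g_l=1\}$. The population is in \emph{linkage equilibrium} if $x_t$ is a product measure.

Let $\xi_t$ be the season in generation $t$. We consider fitnesses of the form
\begin{equation}\label{fit}
w_t(g,h)=\exp\psi_{\xi_t}\big(z_{\xi_t}(g,h)\big),\qquad
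z_e(g,h)=\frac1L\sum_{l=1}^Lu_{e,l}(g_l+h_l).
\end{equation}
Here $u_{e,l}:\{0,1,2\}\to[0,1]$ is the contribution of locus $l$ to a score for season $e$. The nonlinearity of $\psi_e$ makes the loci interact, which is called epistasis. Wittmann, Bergland, Feldman, Schmidt and Petrov \cite{Wi} proposed that such models maintain polymorphism at many loci when the currently favored allele is dominant and the score has diminishing returns. They named the mechanism \emph{segregation lift}, and supported it by local stability calculations for identical loci and by simulation. Other multilocus models with fluctuating selection were studied numerically in \cite{BG}, and under an approximation of weak selection and linkage equilibrium in \cite{TB}.

To our knowledge, permanence under segregation lift has not been proved for \eqref{me} with epistasis. There are two obstacles. General persistence theorems \cite{BS,RS} require the growth rates of rare alleles under all invariant measures on the boundary, and here these measures are unknown. One would therefore like to replace $x_t$ by a product measure, as in the quasi-linkage equilibrium approximation of Kimura \cite{Ki}; see also \cite{BT,NS}. But the theorems that justify this step \cite{Na,NHB} keep $L$ fixed and let selection, or epistasis, tend to zero. They do not cover many small effects that add up to strong selection.

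We remove both obstacles. For each locus we obtain a condition for permanence that is sufficient and, as $L\to\infty$, necessary. To do so, we prove quasi-linkage equilibrium from every initial state, with errors uniform in the number of loci and in the allele frequencies. The latter uniformity matters because permanence is decided while an allele is very rare.

Section \ref{sec:thr} defines the thresholds and proves loss and permanence, starting from an approximate equation for the allele frequencies. Section \ref{sec:le} proves the theorem on linkage equilibrium for general fitnesses and deduces that equation. Section \ref{sec:dis} treats the model of \cite{Wi}, shows that the admissible strength of selection has the right order, and lists the cases left open.

\section{Threshold Between Loss and Permanence}\label{sec:thr}

Let $(\xi_t)_{t\in\mathbb Z}$ be a stationary ergodic sequence with finitely many values, and put $\pi_e=\PP\{\xi_0=e\}$. Periodic seasons are included by choosing the phase uniformly. Throughout the paper, $0<p_l(0)<1$ for all $l$. The same then holds at all times, and we set
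$$y_l(t)=\ln\frac{p_l(t)}{1-p_l(t)},\qquad \delta_L=\frac{\ln L}{\sqrt L},\qquad c_{e,l}=2u_{e,l}(1)-u_{e,l}(0)-u_{e,l}(2).$$

\begin{asp}\label{asp1}
There are constants $K\geq1$ and $\kappa>0$ such that
\begin{itemize}
\item[{\rm(i)}] each $\psi_e$ is differentiable on $[0,1]$, $|\psi_e'|\leq K$, and $\psi_e'$ is $K$-Lipschitz;
\item[{\rm(ii)}] each $\psi_e$ is concave with $\psi_e'\geq\kappa$, all $c_{e,l}\geq0$, and $\sum_e\pi_ec_{e,l}\geq\kappa$ for every $l$.
\end{itemize}
\end{asp}

Concavity of $\psi_e$ expresses diminishing returns. The inequality $c_{e,l}\geq0$ says that the heterozygote scores at least the average of the homozygotes, so that dominance follows the favored allele. The constant $K$ may be arbitrarily large, and $\psi_e$ and $u_{e,l}$ may depend on $L$.

In this section, $C$ and the constants in $O(\cdot)$ depend only on $K$ and $\kappa$. ``Large $L$'' means larger than a number depending on $K$, $\kappa$, the law of the seasons, and the parameter $\eta$ where it appears. It never depends on $x_0$.

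For $p\in[0,1]^L$ and $r\in[0,1]$, put
\begin{align*}
Z_e(p)&=\frac1L\sum_l\big[(1-p_l)^2u_{e,l}(0)+2p_l(1-p_l)u_{e,l}(1)+p_l^2u_{e,l}(2)\big],\\
m_{e,l}(r)&=u_{e,l}(1)-u_{e,l}(0)-c_{e,l}\,r .
\end{align*}
Thus $Z_e(p(t))$ is the mean score, $\partial_lZ_e=2m_{e,l}(p_l)/L$, and $|m_{e,l}|\leq1$. The next proposition is proved in Section \ref{sec:le}. It is the only property of \eqref{me} used in the present section.

\begin{prop}\label{prop:freq}
Suppose that Assumption \ref{asp1}(i) holds and $L\geq8K$. There is $t_0\leq C\ln L$ such that, for every sequence of seasons, every $x_0$, every $l$ and all $t\geq t_0$,
\begin{equation}\label{freq}
y_l(t+1)-y_l(t)=\frac1L\Big[\psi'_{\xi_t}\big(Z_{\xi_t}(p(t))\big)\,m_{\xi_t,l}(p_l(t))+O(\delta_L)\Big].
\end{equation}
\end{prop}

Give $\mathbb R^L$ the inner product $\langle a,b\rangle=L^{-1}\sum_la_lb_l$ and its norm $\|\cdot\|$. Define
$$F(p)=\sum_e\pi_e\psi_e(Z_e(p)),\qquad v_l(p)=\frac L2\,\partial_lF(p)=\sum_e\pi_e\psi_e'(Z_e(p))\,m_{e,l}(p_l).$$
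For the rest of the section, Assumption \ref{asp1} holds in full. The function $\psi_e(z)-\kappa z$ is concave and nondecreasing, and $Z_e$ is concave. Hence $F-\k\sum_e\pi_eZ_e$ is concave, and so is $F(p)+\kappa^2\|p\|^2$. Therefore $F$ has a unique maximizer $p^*$ in $[0,1]^L$, and
\begin{equation}\label{mono}
\langle p-p^*,v(p)\rangle\leq\langle p-p^*,v(p^*)\rangle-\kappa^2\|p-p^*\|^2\leq-\kappa^2\|p-p^*\|^2 .
\end{equation}
With $\beta_e=\pi_e\psi_e'(Z_e(p^*))$, define the invasion rates of the two alleles and the threshold of locus $l$ by
$$\lambda_l^1=\sum_e\beta_e\big(u_{e,l}(1)-u_{e,l}(0)\big),\quad
\lambda_l^0=\sum_e\beta_e\big(u_{e,l}(1)-u_{e,l}(2)\big),\quad
\lambda_l=\min\{\lambda_l^0,\lambda_l^1\}.$$
Note that $\kappa^2\leq\lambda_l^0+\lambda_l^1\leq2K$. Put $v_l^*(r)=\lambda_l^1(1-r)-\lambda_l^0r$, so that $v_l(p^*)=v_l^*(p_l^*)$. By the first-order conditions, $p_l^*$ is the point of $[0,1]$ nearest to $\lambda_l^1/(\lambda_l^0+\lambda_l^1)$. In particular, $0<p_l^*<1$ exactly when $\lambda_l>0$, and
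\begin{equation}\label{inward}
v_l^*(r)\,(r-p_l^*)\leq-\kappa^2(r-p_l^*)^2\qquad\text{for } r\in[0,1].
\end{equation}
Since $|Z_e(p)-Z_e(p^*)|\leq2\|p-p^*\|$, we also have
\begin{equation}\label{lipv}
|v_l(p)-v_l^*(p_l)|\leq2K\|p-p^*\|,\qquad \|v(p)-v(p^*)\|\leq4K\|p-p^*\|.
\end{equation}

We next average over the seasons. For an integer $1\leq T\leq L$, let
$$\tau=\frac TL,\qquad R_t=\delta_L+\tau+\sum_e\Big|\frac1T\sum_{j=0}^{T-1}\1_{\{\xi_{t+j}=e\}}-\pi_e\Big|.$$
The sequence $R_t$ is stationary and ergodic. Unless stated otherwise, $T$ minimizes $\E R_0$, and $\eps_L$ denotes the minimum. The mean ergodic theorem gives $\eps_L\to0$. For periodic seasons, $\eps_L$ is of order $\delta_L$.

By \eqref{freq}, each $y_l$ and $p_l$ moves by at most $C/L$ per generation after time $t_0$. Summing \eqref{freq} over $T$ generations thus gives
\begin{equation}\label{block}
y_l(t+T)-y_l(t)=\tau\big[v_l(p(t))+O(R_t)\big],\qquad t\geq t_0.
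\end{equation}

We use two nonnegative functions of the allele frequencies. The first is the relative entropy, a standard Lyapunov function for selection equations \cite{HS}:
$$V_q(t)=\frac1L\sum_l\Big[q_l\ln\frac{q_l}{p_l(t)}+(1-q_l)\ln\frac{1-q_l}{1-p_l(t)}\Big],\qquad q\in[0,1]^L.$$
The second controls the worst locus. For $\alpha>0$, let $J_l$ be the image of $(0,1)\cap[p_l^*-\alpha,p_l^*+\alpha]$ under $r\mapsto\ln(r/(1-r))$, and put
$$M_\alpha(t)=\max_l\dist(y_l(t),J_l).$$
Then $M_\alpha(t)=0$ exactly when $\max_l|p_l(t)-p_l^*|\leq\alpha$.

\begin{lm}\label{lm:drift}
Suppose that $q_l=p_l^*$ whenever $p_l^*\in\{0,1\}$, and that $\tau\leq\alpha/C$. For $t\geq t_0$,
\begin{align}
V_q(t+T)&\leq V_q(t)+\tau\Big[-\frac{\kappa^2}2\|p(t)-p^*\|^2+C\|q-p^*\|^2+CR_t\Big],\label{dV}\\
M_\alpha(t+T)&\leq\max\Big\{0,\;M_\alpha(t)+\tau\Big[-\frac{\kappa^2\alpha}2+2K\|p(t)-p^*\|+CR_t\Big]\Big\}.\label{dM}
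\end{align}
\end{lm}

\begin{proof}
As a function of $y_l$, the $l$th summand of $V_q$ has derivative $p_l-q_l$ and second derivative at most $1/4$. By \eqref{block}, the increment of $V_q$ is at most $\tau[\langle p-q,v(p)\rangle+CR_t]$, where $p=p(t)$. We have $v_l(p^*)=0$ whenever $q_l\neq p_l^*$. Hence, by \eqref{mono} and \eqref{lipv},
\begin{align*}
\langle p-q,v(p)\rangle&=\langle p-p^*,v(p)\rangle+\langle p^*-q,v(p)-v(p^*)\rangle\\
&\leq-\kappa^2\|p-p^*\|^2+4K\|q-p^*\|\,\|p-p^*\|.
\end{align*}
Young's inequality gives \eqref{dV}.

Now suppose that $y_l(t+T)$ lies above $J_l$. Since $\tau\leq\alpha/C$, we have $p_l(t)\geq p_l^*+\alpha/2$, and \eqref{inward} gives $v_l^*(p_l(t))\leq-\kappa^2\alpha/2$. By \eqref{block} and \eqref{lipv}, $y_l(t+T)-\sup J_l$ is at most the second entry of the maximum in \eqref{dM}. The case in which $y_l(t+T)$ lies below $J_l$ is symmetric.
\end{proof}

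Sum \eqref{dV} over $t$ with $q=p^*$. Since $V_q\geq0$, the ergodic theorem yields
\begin{equation}\label{avg}
\limsup_{n\to\infty}\frac1n\sum_{t<n}\|p(t)-p^*\|^2\leq C\eps_L\quad\text{a.s.}
\end{equation}
Here and below, the exceptional null set depends only on the seasons.

\begin{thm}\label{thm:loss}
There is $C_0=C_0(K,\kappa)$ with the following property for large $L$. If $\lambda_l^1<-C_0\sqrt{\eps_L}$, then allele $1$ at locus $l$ is lost exponentially fast, and
$$\limsup_{t\to\infty}\Big|\frac Lt\ln p_l(t)-\lambda_l^1\Big|\leq C_0\sqrt{\eps_L}\quad\text{a.s.}$$
The same holds for allele $0$, with $\lambda_l^0$ and $1-p_l(t)$.
\end{thm}

\begin{proof}
Sum \eqref{block} over $t<n$ and use \eqref{lipv} and \eqref{avg}. This gives
$$\limsup_{n\to\infty}\Big|\frac Ln\,y_l(n)-\frac1n\sum_{t<n}v_l^*(p_l(t))\Big|\leq C_0\sqrt{\eps_L}\quad\text{a.s.}$$
Since $v_l^*\leq\lambda_l^1$, the hypothesis forces $y_l(n)\to-\infty$ at a linear rate. Consequently $v_l^*(p_l(t))\to\lambda_l^1$ and $y_l(t)-\ln p_l(t)\to0$, which proves the assertion.
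\end{proof}

\begin{thm}\label{thm:mean}
For large $L$ and every initial state,
$$\limsup_{n\to\infty}\frac1n\sum_{t<n}\max_l|p_l(t)-p_l^*|\leq C\eps_L^{1/4}\quad\text{a.s.}$$
\end{thm}

\begin{proof}
Take $\alpha=\eps_L^{1/4}$. By \eqref{dM},
$$M_\alpha(t+T)-M_\alpha(t)\leq\tau\Big[-\frac{\kappa^2\alpha}2\1_{\{M_\alpha(t+T)>0\}}+2K\|p(t)-p^*\|+CR_t\Big].$$
Sum over $t$ and use \eqref{avg}. The set of times with $M_\alpha(t)>0$ then has upper density at most $C\sqrt{\eps_L}/\alpha$. At all other times, $\max_l|p_l(t)-p_l^*|\leq\alpha$.
\end{proof}

Theorem \ref{thm:mean} still allows excursions of ever greater depth toward the boundary, as along a heteroclinic cycle. To exclude them, we add $M_\alpha$ and $V_q$ with weights that cancel the unknown term $\|p(t)-p^*\|$. Logarithmic growth equations are combined in this way, for a predator and its prey, in \cite[Theorem 2.2]{DDY}.

\begin{thm}\label{thm:perm}
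Let $\eta>0$ and let $L$ be large.
\begin{itemize}
\item[{\rm(a)}] There is a stationary ergodic sequence $\zeta_t>0$, determined by the seasons, with the following property. Almost surely, for every initial state and all sufficiently large $t$,
$$\zeta_t\leq p_l(t)\leq1-\zeta_t\qquad\text{for every $l$ with }\lambda_l\geq\eta.$$
\item[{\rm(b)}] If the seasons are periodic, then $\max_l|p_l(t)-p_l^*|\leq\eta$ for every initial state and all sufficiently large $t$.
\end{itemize}
\end{thm}

\begin{proof}
We first set aside the loci whose optimal frequency is very near the boundary. Let
$$\alpha_0=\min\Big\{\frac16,\ \frac\eta{4K},\ \Big(\frac{\kappa^2\eta}{24K}\Big)^2\Big\},\qquad \alpha_j=\alpha_0\vartheta^j,\qquad b_l=\min\{p_l^*,1-p_l^*\},$$
where $\vartheta=\vartheta(K,\kappa)\in(0,1)$ is small. The sets $\{l:2\alpha_{j+1}\leq b_l<2\alpha_j\}$ are disjoint. Hence one of them with $j\leq\vartheta^{-2}$ has at most $\vartheta^2L$ elements. Put $\alpha=\alpha_j$ for this $j$. It is bounded below independently of $L$.

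Let $q_l=p_l^*$ if $b_l\geq2\alpha$, and otherwise let $q_l$ be the point of $\{0,1\}$ nearest to $p_l^*$. Then $\|q-p^*\|^2\leq8\vartheta^2\alpha^2$. Define
$$U(t)=M_\alpha(t)+\frac B\alpha V_q(t),\qquad B=\frac{16K^2}{\kappa^4}.$$

If $M_\alpha(t+T)>0$, add \eqref{dM} to $B/\alpha$ times \eqref{dV}, and use $2Kr\leq\kappa^2\alpha/8+8K^2r^2/(\kappa^2\alpha)$. For $\vartheta$ small enough, we obtain
$$U(t+T)\leq U(t)+\tau X_t,\qquad X_t=-\frac{\kappa^2\alpha}4+\frac C\alpha R_t.$$
If $M_\alpha(t+T)=0$, then each summand of $V_q(t+T)$ is at most $6\alpha$. Indeed, it is at most $(p_l-q_l)^2/(p_l(1-p_l))\leq2\alpha$ when $b_l\geq2\alpha$, and at most $-\ln(1-3\alpha)$ otherwise. Thus, in all cases,
\begin{equation}\label{dU}
U(t+T)\leq\max\{6B,\;U(t)+\tau X_t\}.
\end{equation}

(a) For large $L$ we have $\E X_0<0$. Put $\bar U(t)=T^{-1}\sum_{j<T}U(t+j)$. Since $U$ moves by at most $C/(\alpha L)$ per generation, $\bar U(t)$ and $\bar U(t+1)$ differ by at most $1$ from $U(t)$ and $U(t+T)$, respectively. Moreover, $\bar U(t+1)-\bar U(t)=(U(t+T)-U(t))/T$. Hence \eqref{dU} implies
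$$\bar U(t+1)\leq\max\{6B+1,\;\bar U(t)+X_t/L\}.$$
As in Loynes \cite{Lo}, put $S_t=L^{-1}\sup_{k\geq0}\sum_{j=1}^kX_{t-j}$. This sequence is finite, stationary and ergodic. Iteration gives
$$\bar U(t)\leq\max\Big\{6B+1+S_t,\;\bar U(t_0)+\frac1L\sum_{s=t_0}^{t-1}X_s\Big\},$$
and the second entry tends to $-\infty$. Therefore $M_\alpha(t)\leq6B+2+S_t$ for all large $t$.

If $\lambda_l\geq\eta$, then $b_l\geq\eta/(2K)\geq2\alpha$, so $J_l\subset[\ln\alpha,-\ln\alpha]$. The assertion follows with $\zeta_t=\frac\alpha2\exp(-6B-2-S_t)$.

(b) Take $T$ to be the period. Then $R_t=\delta_L+T/L$, and $X_t$ is a negative constant for large $L$. By \eqref{dU}, eventually $U(t)\leq6B$, and so $V_q(t)\leq6\alpha$. Pinsker's inequality gives $\|p(t)-p^*\|\leq\sqrt{3\alpha}+2\alpha\leq3\sqrt\alpha$. Now apply \eqref{dM} with $\eta$ in place of $\alpha$. Its bracket is at most $-\kappa^2\eta/4+CR_t<0$, so $M_\eta(t)=0$ for all large $t$.
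\end{proof}

Part (a) contains the usual forms of stochastic permanence. Let $\mathcal E_t$ be the event that some locus with $\lambda_l\geq\eta$ has an allele of frequency below $r$ at time $t$. Both $\limsup_t\PP(\mathcal E_t)$ and the long-run fraction of generations in which $\mathcal E_t$ occurs are at most $\PP\{\zeta_0<r\}$, which tends to $0$ with $r$.

\section{Approach to Linkage Equilibrium}\label{sec:le}

In this section the fitnesses need not have the form \eqref{fit}, and they may depend on time in any way. Let $I\subset\{1,\dots,L\}$. Two points of $\{0,1\}^I$ are \emph{neighbors} if they differ in one coordinate. For a function $f$ and probability measures $\mu,\nu$ on $\{0,1\}^I$, put
$$\Lip f=L\max_{b,b'\text{ neighbors}}|f(b)-f(b')|,\qquad \rho(\mu,\nu)=\sup_{\Lip f\leq1}|\mu(f)-\nu(f)|.$$
The oscillation of $f$ is at most $\Lip f$. For $f$ on $\Omega$, let $\hat f(p)$ be its mean under the product measure with allele frequencies $p$. The function $\hat f$ is affine in each coordinate, and $|\hat f(p)-\hat f(p')|\leq L^{-1}\Lip f\sum_l|p_l-p_l'|$.

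\begin{asp}\label{asp2}
We have $K\geq1$, $L\geq8K$, and $\Lip\ln w_t(\cdot,h)\leq K$ for all $t$ and $h$.
\end{asp}

The symbol $C_K$ stands for $e^{cK}$, where the absolute constant $c$ may change from line to line. We write $A=8K$ and $\theta=1-e^{-3A/2}/14$.

The \emph{background} of locus $l$ in a gamete $g$ is $b=(g_j)_{j\neq l}$, and we write $g=(g_l,b)$. Let $\mu_t^l$ and $\nu_t^l$ be the laws of the background under $x_t$, conditional on $g_l=1$ and on $g_l=0$. The direct effect of a substitution at $l$ is
$$\Delta_{t,l}(g,h)=\ln w_t((1,b),h)-\ln w_t((0,b),h).$$

\begin{thm}\label{thm:qle}
Under Assumption \ref{asp2}, the following hold for every initial state, every locus $l$ and all $t\geq C_K\ln L$.
\begin{itemize}
\item[{\rm(a)}] $x_t\big(|f-\hat f(p(t))|\big)\leq C_K\delta_L$ whenever $\Lip f\leq1$.
\item[{\rm(b)}] $\rho(\mu_t^l,\nu_t^l)\leq C_K\delta_L/L$.
\item[{\rm(c)}] $\big|y_l(t+1)-y_l(t)-(x_t\otimes x_t)(\Delta_{t,l})\big|\leq C_K\delta_L/L$.
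\end{itemize}
\end{thm}

We prepare the proof with three lemmas. The idea is to follow one allele through its successive backgrounds, as is done in computing barriers to gene flow \cite{BB}. Given the orbit $(x_t)$, this evolution is linear, and it forgets its starting point at a rate independent of $L$. The two alleles at a locus obey almost the same linear equation, so they end up in almost the same backgrounds. This makes distinct ancestors of a gamete nearly uncorrelated, which gives (a). Inserting (a) into the comparison of backgrounds then gives (b).

A \emph{transfer operator} on $\{0,1\}^I$ is an operator of the form
$$Qf(b)=\sum_{h\in\Omega}\chi(h)\,\omega(b,h)\,\E f(b*h_I),$$
where $\chi$ is a probability measure, $\omega>0$, and $\Lip\ln\omega(\cdot,h)\leq K$ for all $h$. The first lemma uses the cone method of Birkhoff \cite{Bi}, in the style of \cite{Li}.

\begin{lm}\label{lm:cone}
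Let $Q_1,\dots,Q_n$ be transfer operators and $H=Q_1\cdots Q_n1$. Then
$$\Lip\ln H\leq A,\qquad \Lip\frac{Q_1\cdots Q_nf}{H}\leq3A\,\theta^n\Lip f .$$
\end{lm}

\begin{proof}
Let $\cC_r$ be the convex cone of functions $\varphi\geq0$ with $\varphi(b)\leq e^{r/L}\varphi(b')$ for all neighbors $b,b'$. Its members satisfy $\max\varphi\leq e^r\min\varphi$. Put $a=A/L\leq1$.

We first show that $Q\cC_A\subset\cC_{3A/4}$. Let $\varphi\in\cC_A$, and let $b,b'$ differ at locus $j$. Fix $h$ and the coin tosses at the other loci. Let $\varphi_0,\varphi_1$ be the values of $\varphi$ for the two possible alleles at $j$. One of the conditional means of $\varphi(b*h_I)$ and $\varphi(b'*h_I)$ is $\varphi_{h_j}$, and the other is $(\varphi_0+\varphi_1)/2$. In either order, their ratio is at most
$$\frac{1+e^a}2\leq e^{a/2+a^2/8}\leq e^{5a/8}.$$
The weight $\omega$ contributes at most $e^{K/L}=e^{a/8}$. This proves the inclusion, and with it the bound on $H$.

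Next let $0\neq G\in\cC_A$, and suppose that $f-\alpha G$ and $\beta G-f$ belong to $\cC_A$. The functions $\varphi=Q(f-\alpha G)$, $\tilde\varphi=Q(\beta G-f)$ and $G'=QG$ lie in $\cC_{3A/4}$, and $\varphi+\tilde\varphi=(\beta-\alpha)G'$. At any given point, one of $\varphi,\tilde\varphi$ is at least $(\beta-\alpha)G'/2$; say it is $\varphi$. Then $\varphi\geq\gamma G'$ everywhere, with $\gamma=(\beta-\alpha)e^{-3A/2}/2$. For neighbors $b,b'$,
\begin{align*}
e^a\varphi(b')-\varphi(b)&\geq(e^a-e^{3a/4})\,\gamma\,G'(b'),\\
e^aG'(b')-G'(b)&\leq(e^a-e^{-3a/4})\,G'(b')\leq7(e^a-e^{3a/4})\,G'(b').
\end{align*}
Hence $\varphi-\gamma G'/7\in\cC_A$. So the pair $(Qf,QG)$ satisfies the same hypothesis as $(f,G)$, with $\beta-\alpha$ multiplied by $\theta$.

We may assume $\Lip f\leq1$ and $0\leq f\leq1$. The hypothesis then holds with $G=1$, $\alpha=-1/A$ and $\beta=1+1/A$. After $n$ steps we find $\alpha_n$ such that $Q_1\cdots Q_nf/H-\alpha_n$ belongs to $\cC_{2A}$ and is at most $(1+2/A)\theta^n$. Its Lipschitz constant is therefore at most $(2A+4)\theta^n\leq3A\theta^n$.
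\end{proof}

Fix a locus $l$ and drop it from the notation $\mu_t^l,\nu_t^l$. For $i=0,1$, let $Q_t^i$ be the transfer operator on backgrounds with $\chi=x_t$ and $\omega(b,h)=w_t((i,b),h)$. By the symmetry of $w_t$, equation \eqref{me} gives
\begin{equation}\label{line}
p_l(t+1)\,\mu_{t+1}=\frac{p_l(t)}{W_t}\,\mu_tQ_t^1,\qquad
(1-p_l(t+1))\,\nu_{t+1}=\frac{1-p_l(t)}{W_t}\,\nu_tQ_t^0 .
\end{equation}
Put
$$d_t=\rho(\mu_t,\nu_t)\leq1,\qquad \sigma_t=\sup_{\Lip f\leq1}\ \inf_{r\in\mathbb R}x_t(|f-r|)\leq1.$$
The next lemma uses the usual telescoping sum for normalized Feynman--Kac flows \cite{DM}.

\begin{lm}\label{lm:back}
For all $t\geq0$,
$$d_t\leq C_K\theta^t+\frac{C_K}L\sum_{s=1}^t\theta^{t-s}(\sigma_s+d_s).$$
\end{lm}

\begin{proof}
Let $\Lip f\leq1$. For $0\leq s\leq t$, define
$$H_s=Q_s^0\cdots Q_{t-1}^01,\qquad f_s=\frac{Q_s^0\cdots Q_{t-1}^0f}{H_s},\qquad a_s=\frac{\mu_s(H_sf_s)}{\mu_s(H_s)}.$$
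Then $a_t=\mu_t(f)$. By \eqref{line}, $\nu_t(f)=\nu_0(H_0f_0)/\nu_0(H_0)$. Thus $a_0$ and $\nu_t(f)$ are both averages of $f_0$, and Lemma \ref{lm:cone} gives $|a_0-\nu_t(f)|\leq3A\theta^t$.

For $s\geq1$, the numbers $a_s$ and $a_{s-1}$ are the means of $f_s$ under the probability measures proportional to $H_s\cdot(\mu_{s-1}Q_{s-1}^1)$ and $H_s\cdot(\mu_{s-1}Q_{s-1}^0)$. The second measure has density in $[e^{-2K/L},e^{2K/L}]$ with respect to the first. The first has density at most $e^A$ with respect to $\mu_s$. Hence
$$|a_s-a_{s-1}|\leq(e^{2K/L}-1)\,e^A\inf_r\mu_s(|f_s-r|).$$
The law of the background under $x_s$ is a mixture of $\mu_s$ and $\nu_s$. So the infimum is at most $(\sigma_s+d_s)\Lip f_s$. Apply Lemma \ref{lm:cone} to $f_s$ and sum over $s$.
\end{proof}

Let $t_1=\lceil2\ln L/(1-\theta)\rceil$, so that $\theta^{t_1}\leq L^{-2}$. The trivial bounds on $\sigma_s$ and $d_s$ already give, at every locus,
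\begin{equation}\label{rough}
d_t\leq C_K/L\qquad\text{for }t\geq t_1.
\end{equation}
We now pass from single loci to the whole gamete by means of its pedigree. Without selection, this binary tree representation appears in \cite{RRS}.

\begin{lm}\label{lm:tree}
Let $n=\lceil\log_2L\rceil$, $s\geq t_1$ and $t=s+n$. If $\Lip f\leq1$, then
$$x_t\big(|f-\hat f(p(s))|\big)\leq C_K\delta_L.$$
\end{lm}

\begin{proof}
Consider the full binary tree of depth $n$. A vertex $v$ has depth $|v|$, and an internal vertex has children $v0$ and $v1$. Assign gametes $g^v$ to the vertices, with joint law proportional to
$$\prod_{v\text{ leaf}}x_s(g^v)\prod_{v\text{ internal}}w_{t-|v|-1}(g^{v0},g^{v1})\,\PP\{g^{v0}*g^{v1}=g^v\}.$$
Summing out the levels from the leaves upward shows that the root gamete has law $x_t$.

Let $\mathcal G_v$ be generated by the gametes off the path from $v$ to the root, where the path includes $v$. Let $\chi_v$ be $x_s$ if $v$ is a leaf, and the law of $g^{v0}*g^{v1}$ otherwise. Summing out the other gametes on the path produces a product of transfer operators applied to $1$. Their measures $\chi$ are point masses at the siblings of the vertices on the path. By Lemma \ref{lm:cone}, the conditional law of $g^v$ given $\mathcal G_v$ therefore has a density $H_v$ with respect to $\chi_v$ such that
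\begin{equation}\label{dens}
H_v\leq e^A,\qquad \Lip H_v\leq Ae^A.
\end{equation}

Write $p=p(s)$. For a leaf $v$, \eqref{rough} and \eqref{dens} give
$$\big|\E[g_l^v\mid\mathcal G_v]-p_l\big|=p_l(1-p_l)\big|\mu_s^l(H_v(1,\cdot))-\nu_s^l(H_v(0,\cdot))\big|\leq\frac{C_K}L.$$
Every other leaf is $\mathcal G_v$-measurable. Hence the average $a$ of the $2^n$ leaf gametes satisfies $\E(a_l-p_l)^2\leq2^{-n}+C_K/L$, and so
\begin{equation}\label{leaves}
\E|\hat f(a)-\hat f(p)|\leq C_KL^{-1/2}.
\end{equation}

We now transform $a=\sum_{v\text{ leaf}}2^{-|v|}g^v$ into the root gamete. Go through the internal vertices in order of decreasing depth. At $v$, replace the terms $2^{-|v|-1}(g^{v0}+g^{v1})$ by $2^{-|v|}g^v$. The sum $a'$ of the remaining terms is $\mathcal G_v$-measurable.

Put $\varphi(g)=\hat f(a'+2^{-|v|}g)$. The measure $\chi_v$ is a product measure with mean $(g^{v0}+g^{v1})/2$, and $\hat f$ is affine in each coordinate. So this step changes the value of $\hat f$ by exactly $\varphi(g^v)-\chi_v(\varphi)$. Since $\Lip\varphi\leq2^{-|v|}$, the variance of $\varphi$ under $\chi_v$ is at most $4^{-|v|}/L$. By \eqref{dens}, the expected absolute change is at most $e^A2^{-|v|}L^{-1/2}$.

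There are $2^j$ vertices of depth $j$, so the total expected change is at most $ne^AL^{-1/2}$. At the end, $\hat f$ is evaluated at the root gamete, where it equals $f$. Combining this with \eqref{leaves} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qle}]
Let $t\geq t_1+n$. Lemma \ref{lm:tree}, applied to the functions $L^{-1}\sum_l\pm g_l$, gives $L^{-1}\sum_l|p_l(t)-p_l(t-n)|\leq C_K\delta_L$. So $p(t-n)$ may be replaced by $p(t)$ in that lemma. This proves (a), and shows that $\sigma_t\leq C_K\delta_L$.

Now let $t\geq2t_1+n$. In Lemma \ref{lm:back}, use this bound and \eqref{rough} for $s\geq t_1+n$. The remaining terms add up to at most $C_K\theta^{t_1}\leq C_KL^{-2}$. This proves (b).

For (c), equation \eqref{line} gives
$$y_l(t+1)-y_l(t)=\ln\mu_t(Q_t^11)-\ln\nu_t(Q_t^01).$$
We have $\Lip(Q_t^i1)\leq Ke^K\min Q_t^i1$. By (b), replacing $\mu_t$ and $\nu_t$ by the law of the background under $x_t$ changes the right side by at most $C_K\delta_L/L$. The resulting expression is $\ln\E[De^{\Delta_{t,l}}]$, where $(g,h)$ has law $x_t\otimes x_t$ and $D=w_t((0,b),h)/\E w_t((0,b),h)$. Since $|\Delta_{t,l}|\leq K/L$ and $\E D=1$,
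$$\big|\ln\E[De^{\Delta_{t,l}}]-\E\Delta_{t,l}\big|\leq\frac{K^2}{L^2}+\frac KL\,\E|D-1|.$$
The function $D$ has Lipschitz constant at most $Ke^{2K}$ in each of $g$ and $h$. Averaging over one variable at a time gives $\E|D-1|\leq4Ke^{2K}\sigma_t$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:freq}]
The fitnesses \eqref{fit} satisfy Assumption \ref{asp2}. With $e=\xi_t$, the mean value theorem gives
$$\Delta_{t,l}(g,h)=\frac{u_{e,l}(1+h_l)-u_{e,l}(h_l)}L\Big[\psi_e'(Z_e(p(t)))+O\Big(|z_e(g,h)-Z_e(p(t))|+\frac1L\Big)\Big].$$
Under $x_t\otimes x_t$, the numerator has mean $m_{e,l}(p_l(t))$. The score $z_e$ has mean $Z_e(p(t))$ and Lipschitz constant at most $1$ in each variable, so $\E|z_e-Z_e(p(t))|\leq4\sigma_t$. Now apply Theorem \ref{thm:qle}.
\end{proof}

\section{Discussion}\label{sec:dis}

We first compare our results with the two-season model of \cite{Wi}. Call the seasons $+$ and $-$, and let
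$$u_{+,l}=a_l\,(0,\,d_l^+,\,1),\qquad u_{-,l}=a_l'\,(1,\,d_l^-,\,0),$$
with effect sizes $a_l,a_l'\in(0,1]$ and dominance coefficients $d_l^\pm\in[\frac12,1]$. The condition $\lambda_l>0$ becomes
$$\frac{1-d_l^-}{d_l^+}<\frac{\beta_+a_l}{\beta_-a_l'}<\frac{d_l^-}{1-d_l^+}.$$
The rest of the genome thus enters the criterion only through the ratio $\beta_+/\beta_-$.

In the basic model, $a_l=a_l'=1$, $d_l^\pm=d$, $\psi_+=\psi_-=\psi$ and $\pi_\pm=\frac12$. If $d>\frac12$, symmetry gives $p_l^*=\frac12$ and $\lambda_l\geq\kappa(d-\frac12)$. For large $L$, all loci are therefore permanently polymorphic.

The value $\frac12$ cannot be lowered. Let $d<\frac12$, let the seasons be periodic, and let $L$ be large and even. At a state where half of the loci are fixed for each allele, every missing allele has invasion rate $(d-\frac12)\psi'(\frac12)<0$. Equation \eqref{block} uses only Assumption \ref{asp1}(i), and it shows that this state attracts all nearby populations.

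The main fitness function in \cite{Wi} is $(1+Lz_\pm)^\gamma$ with $\gamma>0$. It violates Assumption \ref{asp1}(i) uniformly in $L$ only at scores near zero. The following result covers this function without modification. Let $n(g)=L^{-1}\sum_lg_l$.

\begin{prop}\label{prop:power}
Consider the basic model with $\frac12<d<1$, fitness $(1+Lz_\pm)^\gamma$, and periodic seasons of equal length. Let $\eta>0$, and let $L$ be large in terms of $d$, $\gamma$, $\eta$ and the period. If $x_0\{n\notin[\eta,1-\eta]\}\leq e^{-2\sqrt L}$, then $\max_l|p_l(t)-\frac12|\leq\eta$ for all sufficiently large $t$.
\end{prop}

The hypothesis holds, for example, for every product measure with mean allele frequency in $[2\eta,1-2\eta]$.

\begin{proof}
Rescale the fitness to $(z_\pm+1/L)^\gamma$, and put $\eps=\min\{\eta/8,(1-d)/60\}$. Let $\psi(z)=\gamma\ln(z+1/L)$ on $[\eps,1]$, continued by its tangent line on $[0,\eps]$. The \emph{modified} model defined by $\psi$ satisfies Assumption \ref{asp1}. Take its $t_0$, which we may assume is at least $\log_2L$. Constants in this proof may depend on $d,\gamma,\eta$ and the period.

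Call $h$ \emph{extreme} if $n(h)\notin[2\eps,1-2\eps]$. If $h$ is not extreme, then $z_\pm(g,h)\geq\eps$ for all $g$, so the true and modified fitnesses agree. Call a time $t$ \emph{good} if extreme gametes have $x_t$-mass at most $2e^{-\sqrt L}$. At good times, $w_t/W_t\leq C_1$ for a constant $C_1\geq1$.

Suppose that $t\geq t_0$ and that all times up to $t$ are good. Start the modified model from $x_{t-t_0}$. The normalizing constants in \eqref{me} and \eqref{line} are bounded below. So in each generation, the total variation distance between the two versions of $(x,\mu^l,\nu^l)$ is at most multiplied by $C$ and increased by $Ce^{-\sqrt L}$. At time $t$ it is at most $L^Ce^{-\sqrt L}$. Hence the true orbit satisfies \eqref{freq} at time $t$, and $x_t(|n-x_t(n)|)\leq C\delta_L$. It remains to prove that all times are good, since the proof of Theorem \ref{thm:perm}(b) then applies.

By Hoeffding's inequality, $n(g*h)$ is within $L^{-1/4}$ of $(n(g)+n(h))/2$ except with probability $2e^{-2\sqrt L}$. By induction, for $t\leq2t_0$ the mass of gametes with $n$ farther than $tL^{-1/4}$ from $[\eta,1-\eta]$ is at most $L^Ce^{-2\sqrt L}$. So these times are good, and $x_t(n)\in[7\eps,1-7\eps]$ at these times.

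Suppose that $t>2t_0$ is the first time that is not good. If the mean of $p$ is at most $7\eps$, then $Z_+(p)\leq14\eps$, $Z_-(p)\geq\frac12$ and $m_{+,l}\geq1-d$. Hence
$$v_l(p)\geq\frac\gamma2\Big(\frac{1-d}{15\eps}-2\Big)\geq\gamma\qquad\text{for all }l,$$
and by \eqref{block} every $p_l$ increases over the next period. The symmetric statement holds near $1$. Thus $x_s(n)\in[6\eps,1-6\eps]$ for all $s\leq t$.

Let $j=\lceil\frac12\log_2L\rceil$, $s=t-j$ and $r=\pm(2+\ln C_1)/\eps$. Define
$$G_i=2^{-i}\ln x_{s+i}\big(\exp\{2^ir(n-x_s(n))\}\big).$$
By \eqref{me} and Hoeffding's lemma, $G_{i+1}\leq G_i+2^{-i-1}\ln C_1+2^ir^2/(4L)$ for $i<j$. Since $G_0\leq C\delta_L$, we get $G_j\leq1+\ln C_1$. Markov's inequality gives
$$x_t\{|n-x_s(n)|>\eps\}\leq2e^{-2^j}\leq2e^{-\sqrt L}.$$
So $t$ is good, a contradiction.
\end{proof}

We next compare Theorem \ref{thm:qle} with earlier results on linkage equilibrium. Nagylaki \cite{Na} and Nagylaki, Hofbauer and Brunovsk\'y \cite{NHB} allow general recombination, but the number of loci is fixed and the fitness must be close to a constant or to a nonepistatic function. Courau, Lambert and Schertzer \cite{CLS} let $L\to\infty$ in a diffusion model in which recombination becomes strong relative to selection. In Theorem \ref{thm:qle}, recombination is fixed at its Mendelian value, the epistasis is arbitrary, and the initial state is arbitrary. The errors in (a), and in (c) relative to the scale $1/L$ of direct selection, tend to zero as long as $K\leq c\ln L$ for a small absolute constant $c$. Genotypes may then differ in fitness by a power of $L$. This range is optimal up to the value of $c$.

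\begin{prop}\label{prop:sharp}
For large odd $L$ and $K=4\ln L$, there are a time-independent fitness satisfying Assumption \ref{asp2} and an initial state such that, for all $t$, every $p_l(t)=\frac12$ and $x_t(|n-\frac12|)\geq\frac38$.
\end{prop}

\begin{proof}
Let $N(g)=Ln(g)$ and $s=K/L$, and put
$$a(g)=\min\{N(g),L-N(g)\},\qquad Y(g,h)=\min\{N(g)+N(h),\,2L-N(g)-N(h)\}.$$
Take $w=e^{-sY}$, and let $x_0$ give mass $\frac12$ to each of the two constant gametes. Every $x_t$ is invariant under interchanging $0$ and $1$, so $p_l(t)=\frac12$. It suffices to show that $k_t=x_t(a)\leq\frac14$ for all $t$, because the constant gametes then have mass at least $\frac34$.

Suppose that $k_t\leq\frac14$. With probability $\frac12$, independently of $a(g)$ and $a(h)$, the numbers $N(g)$ and $N(h)$ lie on the same side of $L/2$. Write $\E'$ and $\PP'$ for conditioning on this event. On it, $Y=a(g)+a(h)$, so $\E'Y=2k_t$ and $\E'w\geq\PP'\{Y=0\}\geq\frac12$. Moreover, since $w$ decreases with $Y$,
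$$\Cov{}'(Y,w)\leq-\PP'\{Y=0\}\,\E'[Y(1-w)]\leq-(1-e^{-s})k_t.$$
On the complementary event, $L/2\leq Y\leq L$, so $Yw\leq Le^{-K/2}=1/L$. By concavity, $\E a(g*h)\leq Y(g,h)/2$. Therefore
$$k_{t+1}\leq\frac{\E'[Yw]+1/L}{2\,\E'w}\leq\Big(1-\frac{1-e^{-s}}2\Big)k_t+\frac1L\leq\frac14,$$
because $1-e^{-s}\geq8/L$ for large $L$.
\end{proof}

Several cases are not covered. We have not decided the fate of loci whose thresholds tend to zero as $L\to\infty$, apart from the estimates in Theorems \ref{thm:loss}, \ref{thm:mean} and \ref{thm:perm}(b). For the power fitness function, our result is restricted to the initial states in Proposition \ref{prop:power}. The population is infinite throughout, so loss of alleles by genetic drift is not addressed. Finally, Lemma \ref{lm:cone} uses independent segregation of the loci. When many loci share a chromosome, long blocks are inherited together, and the admissible strength of selection should depend on the length of the genetic map. Finding that dependence remains open.

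\begin{thebibliography}{99}

\bibitem{BB} N.H. Barton and B.O. Bengtsson, The barrier to genetic exchange between hybridising populations, {\it Heredity} 57 (1986), 357--376.

\bibitem{BT} N.H. Barton and M. Turelli, Natural and sexual selection on many loci, {\it Genetics} 127 (1991), 229--255.

\bibitem{BS} M. Bena\"im and S.J. Schreiber, Persistence and extinction for stochastic ecological models with internal and external variables, {\it J. Math. Biol.} 79 (2019), 393--431.

\bibitem{Be} A.O. Bergland, E.L. Behrman, K.R. O'Brien, P.S. Schmidt and D.A. Petrov, Genomic evidence of rapid and stable adaptive oscillations over seasonal time scales in Drosophila, {\it PLoS Genet.} 10 (2014), e1004775.

\bibitem{Bi} G. Birkhoff, Extensions of Jentzsch's theorem, {\it Trans. Amer. Math. Soc.} 85 (1957), 219--227.

\bibitem{BG} R. B\"urger and A. Gimelfarb, Fluctuating environments and the role of mutation in maintaining quantitative genetic variation, {\it Genet. Res.} 80 (2002), 31--46.

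\bibitem{CLS} P. Courau, A. Lambert and E. Schertzer, The gene's-eye view of quantitative genetics, preprint, 2024.

\bibitem{DM} P. Del Moral, {\it Feynman--Kac Formulae}, Springer, New York, 2004.

\bibitem{DDY} N.H. Du, N.H. Dang and G. Yin, Conditions for permanence and ergodicity of certain stochastic predator-prey models, {\it J. Appl. Probab.} 53 (2016), 187--202.

\bibitem{Gi} J.H. Gillespie, Polymorphism in random environments, {\it Theor. Popul. Biol.} 4 (1973), 193--195.

\bibitem{HJ} J.B.S. Haldane and S.D. Jayakar, Polymorphism due to selection of varying direction, {\it J. Genet.} 58 (1963), 237--242.

\bibitem{HS} J. Hofbauer and K. Sigmund, {\it Evolutionary Games and Population Dynamics}, Cambridge University Press, 1998.

\bibitem{Ki} M. Kimura, Attainment of quasi linkage equilibrium when gene frequencies are changing by natural selection, {\it Genetics} 52 (1965), 875--890.

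\bibitem{Li} C. Liverani, Decay of correlations, {\it Ann. of Math.} 142 (1995), 239--301.

\bibitem{Lo} R.M. Loynes, The stability of a queue with non-independent inter-arrival and service times, {\it Proc. Cambridge Philos. Soc.} 58 (1962), 497--520.

\bibitem{Na} T. Nagylaki, The evolution of multilocus systems under weak selection, {\it Genetics} 134 (1993), 627--647.

\bibitem{NHB} T. Nagylaki, J. Hofbauer and P. Brunovsk\'y, Convergence of multilocus systems under weak epistasis or weak selection, {\it J. Math. Biol.} 38 (1999), 103--133.

\bibitem{NS} R.A. Neher and B.I. Shraiman, Statistical genetics and evolution of quantitative traits, {\it Rev. Mod. Phys.} 83 (2011), 1283--1300.

\bibitem{RRS} Y. Rabani, Y. Rabinovich and A. Sinclair, A computational view of population genetics, {\it Random Structures Algorithms} 12 (1998), 313--334.

\bibitem{RS} G. Roth and S.J. Schreiber, Persistence in fluctuating environments for interacting structured populations, {\it J. Math. Biol.} 69 (2014), 1267--1317.

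\bibitem{TB} M. Turelli and N.H. Barton, Polygenic variation maintained by balancing selection: pleiotropy, sex-dependent allelic effects and $G\times E$ interactions, {\it Genetics} 166 (2004), 1053--1079.

\bibitem{Wi} M.J. Wittmann, A.O. Bergland, M.W. Feldman, P.S. Schmidt and D.A. Petrov, Seasonally fluctuating selection can maintain polymorphism at many loci via segregation lift, {\it Proc. Natl. Acad. Sci. USA} 114 (2017), E9932--E9941.

\end{thebibliography}
\end{document}
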